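\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem*{mainth}{Main Theorem}
\newtheorem*{mainprop}{Main Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{subclaim}{Subclaim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\RS}{\widehat{\mathbb C}}

\begin{document}

\title{Finiteness of cycles of Julia components of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By following the complementary components of a Julia component along
its orbit, and by using a surgery theorem of McMullen, we prove that
all but finitely many periodic Julia components of a rational map are
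points or quasicircles, unless some recurrent wandering component
separates the sphere while its image does not. Such an image would
violate the conclusion of the Branner-Hubbard conjecture. This solves
a finiteness problem of Cui and Peng outside that one configuration.
For every rational map, the number of cycles of period at most $n$
whose components are neither points nor quasicircles is $O(n)$.
\end{abstract}

\section{Introduction}

\noindent Let $f$ be a rational map of degree $d\geqslant 2$ with
Julia set $J_f$. A connected component of $J_f$ is called a Julia
component, and $f$ maps Julia components onto Julia components. A
Julia component $K$ is \emph{wandering} if the components $f^n(K)$
are all distinct. It is \emph{recurrent} if each neighborhood of $K$
meets $f^n(K)$ for infinitely many $n$. It is \emph{separating} if
$\RS-K$ is disconnected. We denote by $N(f)$ the number of cycles of
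periodic Julia components which are neither points nor Jordan curves.

For polynomials, the components are described by the solution of the
Branner-Hubbard conjecture \cite{BH}, due to Qiu and Yin and to
Kozlovski and van Strien.

\begin{theoremA}[\cite{QY} and \cite{KS}]
A component of the filled-in Julia set of a polynomial is a point
unless its orbit contains a periodic component with a critical point.
\end{theoremA}

In particular, a polynomial has only finitely many periodic
components which are not points. This fails for rational maps:
McMullen found Julia sets which are Cantor sets of Jordan curves, see
\cite{Mc}. Pilgrim and Tan proved the following substitute.

\begin{theoremB}[\cite{PT}]
If $f$ is geometrically finite, then $N(f)<\infty$, and each
wandering Julia component is a point or a Jordan curve.
\end{theoremB}

The finiteness here does not come from counting critical points. In
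\cite{CP}, Cui and Peng showed that $N(f)$ is unbounded among the
hyperbolic maps of any fixed degree $d\geqslant 3$, and they asked
whether Theorem B holds for all rational maps. Gao, Xu and Yang
\cite{GXY} obtained a finiteness theorem for periodic components when
no wandering component containing a critical value is recurrent. For
the topology of wandering components, see \cite{CPT} and \cite{CPY}.
Recently Zeng \cite{Ze} proved that a wandering component which meets
the boundary of a Fatou component is a point.

Our aim is to prove finiteness in the presence of recurrent critical
components. We call a wandering Julia component $X$ a \emph{fold} if
$X$ is separating and $f(X)$ is not.

\begin{mainth}
Let $f$ be a rational map of degree $\geqslant2$ which has no
recurrent fold. Then all but finitely many periodic Julia components
of $f$ are points or quasicircles. In particular, $N(f)<\infty$.
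\end{mainth}

A fold contains two critical points with distinct critical values,
and all of its forward images are non-separating continua with more
than one point (Lemma \ref{fold}). So we have the following.

\begin{corollary}
$N(f)<\infty$ in each of the following cases.
\begin{enumerate}
\item[(1)] No wandering Julia component contains two distinct
critical values.
\item[(2)] No wandering Julia component containing two distinct
critical points is recurrent.
\item[(3)] Each wandering Julia component containing a critical point
has an iterate which is a point or a Jordan curve.
\end{enumerate}
\end{corollary}

In (1) and (3), any number of critical orbits may be recurrent. Case
(2) contains the finiteness results of \cite{PT} and \cite{GXY}. Case
(3) shows that, for an arbitrary rational map, the second conclusion
of Theorem B implies the first. By \cite{Ze}, it applies whenever each
wandering critical component meets the boundary of a Fatou component.

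The finiteness problem is not completely settled here. We neither
exclude recurrent folds nor construct a map with $N(f)=\infty$. For
maps with recurrent folds we prove that the cycles in question must
approach these folds, and that their number grows at most linearly
with the period.

The proof has two ingredients. One is the map induced by $f$ on the
complementary components of Julia components. It was used in
\cite{PT} and \cite{CPT}, together with the fact that only finitely
many components split a given finite set into three parts. The
special role of components with several critical values also appears
in \cite{CPT}, in the study of wandering components. The other
ingredient is McMullen's surgery on a periodic component. The new
step is a division of the complementary components into large and
small ones, for which a large one can become small only near a fold.
We then show that two successive failures to recover from such a step
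force one fold to accumulate on the other.

Section 2 contains the definitions and the reduction of the Main
Theorem to the Main Proposition. Large and small holes are introduced
in section 3, and the Main Proposition is proved in section 4.
Section 5 treats arbitrary rational maps.

\section{Definitions and preliminary results}

\noindent We may assume that $J_f$ is disconnected, so the Fatou set
is not empty. We use the following standard facts, see \cite{Be},
\cite{Mi} and \cite{Su}.

\begin{enumerate}
\item[(F1)] The preimage of a Julia component $K$ consists of at most
$d$ Julia components, each mapped onto $K$.
\item[(F2)] If an open set $U$ meets $J_f$, then $f^n(U)\supset J_f$
for all large $n$.
\item[(F3)] Every Fatou component is eventually periodic. There are
only finitely many periodic Fatou components and finitely many
non-repelling cycles.
\item[(F4)] A Julia component has arbitrarily small neighborhoods
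which are domains bounded by finitely many disjoint Jordan curves in
the Fatou set.
\end{enumerate}
We call a domain as in (F4) a \emph{piece}. A Julia component which
meets the closure of a piece is contained in that piece.

A \emph{hole} of a continuum $K$ is a component of $\RS-K$. A hole is
simply connected, its boundary lies in $K$, and its complement is a
continuum. If $K$ and $X$ are disjoint continua, $U$ is the hole of
$K$ containing $X$, and $V$ is the hole of $X$ containing $K$, then
\begin{equation}\label{nest}
\RS-V\subset U .
\end{equation}
Indeed, $\RS-V$ is connected, contains $X$ and misses $K$. Thus $U$
contains all holes of $X$ but one. We also use Janiszewski's theorem
in the following form: a finite union of disjoint non-separating
continua has connected complement.

\begin{lemma}\label{three}
Let $M$ be a finite set. At most $\#M$ Julia components have three or
more holes meeting $M$.
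\end{lemma}

\begin{proof}
It suffices to show that adding one point $z$ to $M$ creates at most
one new such component. Suppose that $K\neq X$ are both new. For each
of them, $z$ lies in a hole which misses $M$, and exactly two holes
meet $M$. Take $U$ and $V$ as in (\ref{nest}). Some hole of $X$ other
than $V$ meets $M$. Hence $U$ meets $M$, and so $z\notin U$. By
symmetry $z\notin V$. This contradicts (\ref{nest}).
\end{proof}

Let $K$ be a Julia component which is not a point, let $K'=f(K)$, and
let $U$ be a hole of $K$. Let $X_1,\dots,X_m$, $m\geqslant0$, be the
components of $f^{-1}(K')$ lying in $U$. Let $\widehat X_i$ be the
complement of the hole of $X_i$ which contains $K$. The sets
$\widehat X_i$ are non-separating continua in $U$, and any two are
disjoint or nested. Therefore
$$W(U)=U-(\widehat X_1\cup\dots\cup\widehat X_m)$$
is a domain. It misses $f^{-1}(K')$ and its boundary lies in
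$f^{-1}(K')$. So $f$ maps it properly onto a hole of $K'$.

\begin{definition}
(1)\; We write $f_*U=f(W(U))$.

(2)\; The hole $U$ is \emph{proper} if $m=0$, and \emph{improper}
otherwise. If $U$ is proper, then $f(U)=f_*U$.

(3)\; The hole $U$ \emph{merges} if $f_*U=f_*V$ for some other hole
$V$ of $K$.
\end{definition}

Only finitely many sets $\widehat X_i$ occur for all the holes of $K$
together. Hence $K$ has a neighborhood $O_K$ such that
\begin{equation}\label{near}
f(U\cap O_K)\subset f_*U\quad\text{for every hole $U$ of $K$.}
\end{equation}

\begin{lemma}\label{holes}
(1)\; The map $f_*$ from the holes of $K$ to the holes of $K'$ is
onto.

(2)\; If $U$ is improper, then $W(U)$ contains a critical point and
$f(U)=\RS$.
\end{lemma}

\begin{proof}
Let $V'$ be a hole of $K'$, and let $y\in\partial V'$.

(1) Take $x\in K$ with $f(x)=y$. Since $f$ is open, some point of
$O_K$ near $x$ is mapped into $V'$. By (\ref{near}), the hole $V$
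containing this point satisfies $f_*V=V'$.

(2) The domain $W(U)$ is not simply connected, so it cannot be an
unbranched covering of $f_*U$. Now take $x\in X_1$ with $f(x)=y$.
Some point of $U$ near $x$ is mapped into $V'$. The component of
$f^{-1}(V')$ containing it misses $K$, so it lies in $U$. Thus $f(U)$
contains every hole $V'$ of $K'$. It also contains $f(X_1)=K'$.
\end{proof}

\begin{lemma}\label{merge}
Suppose that $K'$ contains no critical value and that at most two
holes of $K'$ contain critical values. Then at least one of the
following holds.
\begin{enumerate}
\item[(1)] The map $f$ is injective on $K$, and no hole of $K$ merges.
\item[(2)] The component $K$ has two distinct holes, each of which
contains a critical point and does not merge.
\end{enumerate}
\end{lemma}

\begin{proof}
In each hole of $K'$ which contains critical values, choose a closed
Jordan disk containing them in its interior. The complement $R'$ of
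these one or two disks is a disk or an annulus. For every hole $V'$
of $K'$, the set $V'\cap R'$ is connected. Let $R$ be the component
of $f^{-1}(R')$ containing $K$. Then $f:R\to R'$ is a covering of
some degree $k$.

By (\ref{near}), every hole $U$ of $K$ with $f_*U=V'$ meets the set
$$S(V')=R\cap f^{-1}(V'),$$
and this set misses $K$. So, if $S(V')$ is connected, there is exactly
one such hole, and it contains $S(V')$.

If $k=1$, all the sets $S(V')$ are connected, and (1) holds.

Let $k\geqslant2$. Then $R'$ is an annulus. If $V'$ is one of the two
holes containing critical values, then $V'\cap R'$ is an essential
subannulus of $R'$, so $S(V')$ is connected. The corresponding hole
$U$ does not merge, and $f$ is not injective on it. If $U$ is proper,
it contains a critical point by the Riemann-Hurwitz formula. If it is
improper, it contains one by Lemma \ref{holes}. So (2) holds.
\end{proof}

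\begin{lemma}\label{fold}
A fold $X$ contains two critical points with distinct critical
values. Hence there are at most $d-1$ folds. For every
$n\geqslant1$, the component $f^n(X)$ is neither separating nor a
point.
\end{lemma}

\begin{proof}
Let $L=f(X)$. Take a Jordan domain $Q\supset L$ so close to $L$ that
the component $V$ of $f^{-1}(Q)$ containing $X$ has no critical point
outside $X$. Suppose that $f:V\to Q$ has at most one critical value.
Then $V$ is simply connected by the Riemann-Hurwitz formula. Since
$X$ is separating, some hole $U$ of $X$ lies in $V$. This gives
$Q\supset f(U)\supset f_*U=\RS-L$, which is impossible.

By Lemma \ref{holes}(1), each $f^n(X)$, $n\geqslant1$, has just one
hole. It is not a point because $f$ is finite-to-one.
\end{proof}

To recognize quasicircles we use the following result of McMullen.

\begin{theoremC}[\cite{Mc}]
Let $K$ be a Julia component of period $p$ which is not a point.
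There are a rational map $g$ of degree $\geqslant2$ and a
quasiconformal homeomorphism $\phi$ of $\RS$ such that $\phi(K)=J_g$
and $\phi\circ f^p=g\circ\phi$ on $K$.
\end{theoremC}

\begin{prop}\label{circle}
Let $K$ be a periodic Julia component whose cycle contains no
critical value and no non-repelling periodic point. If every
component of the cycle has at most two holes, then $K$ is a point or
a quasicircle.
\end{prop}

\begin{proof}
Suppose that $K$ is not a point, and take $p$, $g$ and $\phi$ from
Theorem C. Since $\deg g\geqslant2$, the map $f^p$ is not injective
on $K$. By Lemma \ref{merge}, some component of the cycle has two
holes. By Lemma \ref{holes}(1), so does $K$.

Thus $g$ has exactly two Fatou components. They are simply connected
and completely invariant under $g^2$. By the Riemann-Hurwitz formula
they contain all the critical points of $g^2$, and each is an
attracting or a parabolic basin.

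Suppose that $g^2$ has a parabolic fixed point $w=\phi(z)$. Then
$z\in K$ is a repelling fixed point of $f^{2p}$. Near $z$ the sets
$f^{-2p}(K)$ and $K$ coincide, by (F1). So there is a backward orbit
$z_n\in K-\{z\}$ of $f^{2p}$ which tends to $z$ exponentially fast.
Since $\phi$ is H\"older continuous, $w_n=\phi(z_n)$ tends to $w$
exponentially fast. But $g^2(w_{n+1})=w_n$ implies that
$|w_{n+1}-w|/|w_n-w|\to1$ in a local coordinate, a contradiction.

Hence $g^2$ is hyperbolic, with two completely invariant attracting
basins. The Julia set of such a map is a quasicircle, see
\cite[Chapter VI]{CG}. Therefore $K$ is a quasicircle.
\end{proof}

Only finitely many Julia components contain a critical value or a
non-repelling periodic point. So Proposition \ref{circle} reduces the
Main Theorem to the following statement.

\begin{mainprop}
Suppose that $f$ has no recurrent fold. There is a finite set
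$\mathcal E$ of Julia components with the following property. If the
orbit of a Julia component $K$ avoids $\mathcal E$, then $f^t(K)$ has
at most two holes for all large $t$.
\end{mainprop}

\section{Large holes and small holes}

\noindent In this section we make no assumption on the folds of $f$.

For Julia components $X$ and $Y$, write $X\to Y$ if each neighborhood
of $Y$ meets $f^n(X)$ for infinitely many $n$. Thus $X$ is recurrent
if and only if $X\to X$. This relation is transitive. Indeed, if
$Y\to Z$ and $P$ is a piece containing $Z$, then some iterate of $f$
maps a whole neighborhood of $Y$ into $P$.

Let $\mathcal C$ be the finite set of wandering Julia components which
contain a critical point. For each $X\in\mathcal C$, choose a piece
$P_X\supset X$ so small that
\begin{enumerate}
\item[(P1)] if $Y\in\mathcal C$, and if $f^n(Y)\subset P_X$ and
$f^n(Y)\neq X$ for some $n\geqslant0$, then $Y\to X$.
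\end{enumerate}
This is possible: if $Y\not\to X$, then some neighborhood of $X$
meets only finitely many iterates of $Y$, and those different from
$X$ have positive distance from $X$.

Next, for each component $L=f(X)$ with $X\in\mathcal C$, choose a
piece $Q_L\supset L$ so small that
\begin{enumerate}
\item[(P2)] there is no critical value in $Q_L-L$;
\item[(P3)] for each $X\in\mathcal C$ with $f(X)=L$, the component of
$f^{-1}(Q_L)$ containing $X$ lies in $P_X$ and contains no other
component of $f^{-1}(L)$;
\item[(P4)] if $L$ is separating, then $\partial Q_L$ meets at least
two holes of $L$.
\end{enumerate}
Condition (P4) holds as soon as $Q_L$ omits a point in each of two
holes of $L$.

Fix a Fatou component $\Omega$. Let $\mathcal Z$ consist of the
following sets and all their forward images:
\begin{enumerate}
\item[(Z1)] the Fatou components and the eventually periodic Julia
components which contain a critical point;
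\item[(Z2)] the Fatou components which meet the boundary of one of
the pieces $P_X$, $Q_L$;
\item[(Z3)] the components of $f^{-1}(\Omega)$.
\end{enumerate}
By (F3), the family $\mathcal Z$ is finite. Let $M$ be a finite set
consisting of the critical points, the critical values, and one point
from each member of $\mathcal Z$.

\begin{definition}
(1)\; A hole of a Julia component is \emph{marked} if it meets $M$.
It is \emph{large} if it contains a member of $\mathcal Z$, and
\emph{small} otherwise.

(2)\; Let $\mathcal E$ be the set of Julia components which meet $M$,
or have at least three marked holes, or have a hole which is a
periodic Fatou component.

(3)\; An orbit $K_t=f^t(K)$, $t\geqslant0$, is \emph{regular} if $K$
is not a point and no $K_t$ belongs to $\mathcal E$.
\end{definition}

The set $\mathcal E$ is finite by Lemma \ref{three} and (F3). Along a
regular orbit, every member of $\mathcal Z$ is connected and disjoint
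from $K_t$. So $K_t$ has a large hole, and a hole is large as soon as
it meets a member of $\mathcal Z$.

\begin{lemma}\label{rules}
Along a regular orbit the following rules hold.
\begin{enumerate}
\item[(R1)] Large holes are marked. Hence $K_t$ has at most two large
holes.
\item[(R2)] A marked hole does not merge. If some hole of $K_t$
merges, then $K_t$ has exactly two marked holes, and both contain
critical points.
\item[(R3)] Small holes are proper. If $U$ is large and proper, then
$f_*U$ is large.
\item[(R4)] For every hole $U$, there is $n\geqslant0$ such that
$f_*^nU$ is large.
\item[(R5)] Let $P$ be one of the pieces $P_X$, $Q_L$. If $P$ meets
$K_t$ or a small hole of $K_t$, then $P$ contains $K_t$ and all of
its small holes.
\end{enumerate}
\end{lemma}

\begin{proof}
Rule (R1) follows from the choice of $M$.

Lemma \ref{merge} applies to $K_t$ because $K_{t+1}\notin\mathcal E$.
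If some hole merges, we are in case (2) of that lemma. The two holes
given there are marked, so they are the only marked holes. This
proves (R2).

By Lemma \ref{holes}(2), an improper hole meets $f^{-1}(\Omega)$ and
is therefore large. Together with the forward invariance of
$\mathcal Z$, this proves (R3).

Suppose that $U$ is a hole of $K_t$ and that all the holes $f_*^nU$
are small. They are then proper, so $f^n(U)=f_*^nU$ misses $K_{t+n}$
for every $n$. By (F2), $U$ lies in the Fatou set. Since
$\partial U\subset J_f$, it is a Fatou component. By (F3), some
$f^n(U)$ is periodic, and then $K_{t+n}\in\mathcal E$. This
contradiction proves (R4).

Finally, the union of $K_t$ and its small holes is connected, and it
misses $\partial P$ by (Z2). This proves (R5).
\end{proof}

\begin{definition}
A regular orbit has a \emph{drop} at time $t$ if $K_t$ has a large
hole $U$ such that $f_*U$ is small.
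\end{definition}

The next lemma says that drops occur only near folds.

\begin{lemma}\label{drop}
Let $U$ be a large hole of $K_t$ such that $f_*U$ is small.
\begin{enumerate}
\item[(1)] There is a fold $X\in\mathcal C$ such that $X\subset U$,
$f(X)\subset f_*U$ and $K_t\subset P_X$.
\item[(2)] The component $K_t$ has exactly one other large hole $A$,
and $f_*A$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $U'=f_*U$ and $W=W(U)$. By (R3), $U$ is improper. So $W$
contains a critical point $c$. Since $f(c)$ lies in the small hole
$U'$, the point $c$ does not belong to a set of type (Z1). Hence $c$
lies in a component $X\in\mathcal C$. Put $L=f(X)$. Then
$L\subset U'$ and $X\subset W$, because these sets are connected.

By (R5), $U'\subset Q_L$. By (\ref{nest}), $U'$ contains all holes of
$L$ but one. So (P4) shows that $L$ is not separating.

By (P3), we have $W\subset P_X$ and $W\cap f^{-1}(L)=X$. Since
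$\partial U\subset\overline W$, it follows that $K_t\subset P_X$. By
(P2), the map
$$f:W-X\longrightarrow U'-L$$
is a finite unbranched covering of a doubly connected domain. If $X$
were not separating, then $W-X$ would be connected, and hence doubly
connected. But its complement has at least three components: $X$,
$\RS-U$, and a component of $U-W$. Therefore $X$ is separating, and
it is a fold.

(2) Let $A'$ be a large hole of $K_{t+1}$. The small hole $U'$ is
marked, because it contains $f(c)$. Hence $A'$ is the only large hole
of $K_{t+1}$, and it contains every member of $\mathcal Z$. In
particular it contains $\Omega$. By Lemma \ref{holes}(1), $A'=f_*A$
for some hole $A\neq U$ of $K_t$. This hole meets $f^{-1}(\Omega)$,
so it is large. By (R1) there is no other.
\end{proof}

\section{Proof of the Main Proposition}

\noindent Fix a regular orbit $(K_t)$. We need one more notation. If
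$B$ is a hole of $K_s$ and $t\geqslant s$, we write
$$B(t)=f_*^{\,t-s}B .$$
The assumption on folds will be used only at the end of this section.

\begin{claim}\label{finite}
If the orbit has only finitely many drops, then $K_t$ has at most two
holes for all large $t$.
\end{claim}

\begin{proof}
After the last drop, $f_*$ maps large holes to large holes, and it is
injective on them by (R1) and (R2). So their number does not
decrease, and it is constant from some time $t_0$ on. For
$t\geqslant t_0$, every large hole of $K_{t+1}$ is then the image of
a large hole of $K_t$. Since large holes do not merge, small holes of
$K_t$ have small images. By (R4), $K_t$ has no small hole. The claim
follows from (R1).
\end{proof}

Now suppose that the orbit has drops at infinitely many times
$t_1<t_2<\cdots$. By Lemma \ref{drop}, $K_{t_k}$ has two large holes
$A_k$ and $U_k$, where $f_*A_k$ is large and $f_*U_k$ is small. Let
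$X_k\subset U_k$ be the fold given by that lemma. The definition of a
drop gives
\begin{enumerate}
\item[(R6)] If $t_k<s\leqslant t\leqslant t_{k+1}$ and $B$ is a large
hole of $K_s$, then $B(t)$ is large.
\end{enumerate}
In particular, $A_k(t)$ is large for
$t_k\leqslant t\leqslant t_{k+1}$, and so it does not merge. Also,
if $U_k(t)$ is small for some $t$ with $t_k<t\leqslant t_{k+1}$, then
$U_k(s)$ is small, and hence proper, for $t_k<s\leqslant t$. Thus
\begin{equation}\label{carry}
f^{\,t-t_k}(X_k)\subset U_k(t)\qquad
\text{if $t_k<t\leqslant t_{k+1}$ and $U_k(t)$ is small.}
\end{equation}

\begin{definition}
The $k$-th drop is \emph{good} if $U_k(t_{k+1})$ is large and none of
the holes $U_k(t)$, $t_k\leqslant t<t_{k+1}$, merges. Otherwise it is
\emph{bad}.
\end{definition}

\begin{claim}\label{good}
If the $k$-th drop is good and $B$ is a small hole of $K_{t_k}$, then
$B(t)$ is small for $t_k\leqslant t\leqslant t_{k+1}$. If only
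finitely many drops are bad, then $K_t$ has at most two holes for all
large $t$.
\end{claim}

\begin{proof}
Neither $A_k(t)$ nor $U_k(t)$ merges for $t_k\leqslant t<t_{k+1}$. So
the holes
$$A_k(t_{k+1}),\quad U_k(t_{k+1}),\quad B(t_{k+1})$$
are distinct. The first two are large, so the third is small by (R1).
By (R6), $B(t)$ is small at all the earlier times.

If all drops from the $k$-th on are good, then a small hole of
$K_{t_k}$ would stay small forever, contrary to (R4). So $K_{t_k}$
has just two holes. By Lemma \ref{holes}(1), the later components
have at most two.
\end{proof}

The main step of the proof is the following.

\begin{claim}\label{bad}
Suppose that the $k$-th drop is bad and that the next bad drop is the
$l$-th. Then $X_k\to X_l$.
\end{claim}

\begin{proof}
We begin with an observation on holes which are still small at time
$t_{k+1}$.

\begin{subclaim}
Let $t_k<s\leqslant t_{k+1}$. Let $B$ be a hole of $K_s$ which
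contains $f^n(Y)$ for some $Y\in\mathcal C$ and $n\geqslant0$. If
$B(t_{k+1})$ is small, then $Y\to X_l$.
\end{subclaim}

\begin{proof}
By (R6), $B(t)$ is small for $s\leqslant t\leqslant t_{k+1}$. The
drops strictly between the $k$-th and the $l$-th are good. So, by
Claim \ref{good}, $B(t)$ is small for all
$s\leqslant t\leqslant t_l$. Small holes are proper, hence $B(t_l)$
contains $Y'=f^{\,n+t_l-s}(Y)$.

By Lemma \ref{drop}, $K_{t_l}\subset P_{X_l}$. By (R5),
$Y'\subset B(t_l)\subset P_{X_l}$. Moreover $Y'\neq X_l$, since $X_l$
lies in the large hole $U_l$. Now (P1) gives $Y\to X_l$.
\end{proof}

If $U_k(t_{k+1})$ is small, we apply the Subclaim to the hole
$U_k(t_k+1)$, which contains $f(X_k)$, and the claim follows.

So suppose that $U_k(t_{k+1})$ is large. Since the drop is bad,
$U_k(s)$ merges for some $s$ with $t_k\leqslant s<t_{k+1}$. Take the
\emph{largest} such $s$. By (R2), $U_k(s)$ is not marked. So it is
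small, and $s>t_k$. Again by (R2), $K_s$ has exactly two marked
holes. One of them is $A_k(s)$. Let $D$ be the other one. It contains
a critical point $c$.

The three holes $A_k(t)$, $U_k(t)$ and $D(t)$ are distinct for $t=s$.
They are distinct for $t=s+1$, because the marked holes $A_k(s)$ and
$D$ do not merge. They remain distinct up to $t=t_{k+1}$, because
neither $A_k(t)$ nor $U_k(t)$ merges for $s<t<t_{k+1}$. At time
$t_{k+1}$ the first two are large. Therefore $D(t_{k+1})$ is small,
and by (R6) so is $D$.

It follows from (Z1) that $c$ lies in a component $Y\in\mathcal C$,
and $Y\subset D$. The Subclaim gives
$$Y\to X_l .$$
On the other hand, $P_Y$ meets the small hole $D$. By (R5) and
(\ref{carry}),
$$f^{\,s-t_k}(X_k)\subset U_k(s)\subset P_Y .$$
The components $f^{\,s-t_k}(X_k)$ and $Y$ are different, since they
lie in different holes of $K_s$. By (P1), $X_k\to Y$. Hence
$X_k\to X_l$.
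\end{proof}

\noindent{\it Proof of the Main Proposition}

Take $\mathcal E$ as in section 3, and let the orbit of $K$ avoid
$\mathcal E$. If $K$ is a point, there is nothing to prove. Otherwise
the orbit is regular. By Claims \ref{finite} and \ref{good}, it
suffices to exclude the case of infinitely many bad drops.

In that case, since there are only finitely many folds, there are two
bad drops $k<l$ with $X_k=X_l$. Apply Claim \ref{bad} to the
successive bad drops from the $k$-th to the $l$-th. By transitivity,
$X_k\to X_k$. So $X_k$ is a recurrent fold, contrary to the
assumption.

This proves the Main Proposition, and with it the Main Theorem. \qed

\section{Arbitrary rational maps}

\noindent We now allow $f$ to have recurrent folds. The claims of
section 4 remain valid, and they give a statement which contains the
Main Theorem. Call a cycle of Julia components \emph{exceptional} if
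its members are neither points nor quasicircles.

\begin{Theorem}
Let $f$ be a rational map of degree $d\geqslant2$, and let $O$ be an
open set containing all of its recurrent folds.

(1)\; All but finitely many exceptional cycles have a member
contained in $O$.

(2)\; If $K$ is a wandering Julia component, then either $f^t(K)$ has
at most two holes for all large $t$, or $f^t(K)\subset O$ for
infinitely many $t$.

(3)\; There is a constant $C=C(f)$ such that, for every
$n\geqslant1$, the number of exceptional cycles of period at most $n$
is at most $(d-1)n+C$.
\end{Theorem}

\begin{proof}
In section 3, choose $P_X\subset O$ for each recurrent fold $X$.
Suppose that a regular orbit has infinitely many bad drops. Then one
fold $X$ equals $X_k$ for infinitely many bad drops $k$. By Claim
\ref{bad}, $X$ is recurrent. By Lemma \ref{drop},
$K_{t_k}\subset P_X\subset O$ for these $k$.

The orbit of a wandering component which is not a point is regular
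from some time on. So (2) follows from Claims \ref{finite} and
\ref{good}.

Now discard the finitely many cycles which have a member in
$\mathcal E$ or contain a non-repelling periodic point. By
Proposition \ref{circle} and Claims \ref{finite} and \ref{good},
every remaining exceptional cycle is a regular orbit with infinitely
many bad drops. This proves (1).

For (3), choose a point $x_X$ in each fold $X$, and put
$$M_n=M\cup\{f^j(x_X)\,|\,\,X\text{ is a fold},\ 1\leqslant j\leqslant n\}.$$
By Lemma \ref{fold}, $\#M_n\leqslant\#M+(d-1)n$. Consider a remaining
exceptional cycle of period at most $n$, and suppose that its $k$-th
drop is bad. Whether a drop occurs at time $t$ depends only on $K_t$,
so $t_{k+1}-t_k\leqslant n$.

If $U_k(t_{k+1})$ is small, put $s=t_{k+1}$. Otherwise let $s$ be a
time with $t_k<s<t_{k+1}$ at which $U_k(s)$ merges. In both cases
$U_k(s)$ is small, and $K_s$ has two marked holes different from it.
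This follows from Lemma \ref{drop} in the first case and from (R2) in
the second. By (\ref{carry}), $U_k(s)$ meets $M_n$. Thus $K_s$ has
three holes meeting $M_n$.

By Lemma \ref{three}, there are at most $\#M_n$ such components.
Distinct cycles have no member in common, and (3) follows.
\end{proof}

Part (2) is of the same kind as the criteria for wandering components
in \cite{CPT}. In contrast to (3), the number of cycles of
quasicircles of period at most $n$ grows exponentially for McMullen's
Cantor sets of curves.

\begin{remark}
By (1) and Lemma \ref{fold}, a map with $N(f)=\infty$ must have a
recurrent wandering Julia component which does not separate the
sphere and contains two distinct critical values. By \cite{Ze}, this
component is disjoint from the boundary of every Fatou component. The
arguments above do not decide whether a map with $N(f)=\infty$ exists.
\end{remark}

\end{document}
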